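# Efficient Whittle estimation for a Brown–Resnick random field observed on a fine grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one realization of the Brown–Resnick random field with variogram $c|s|^{2H}$, $0<H<1$, observed at $N$ grid points of a fixed cube in dimension $d\ge2$. We prove that the full likelihood is locally asymptotically normal, with the same Fisher information as a single fractional Brownian field. The optimal rates are $\sqrt N$ for $H$ and $\sqrt N/\log N$ for $c$. We construct a Whittle estimator which attains the information bound and is computed from periodograms. The main step is to show that the hidden boundaries between the cells of the field can be located from the data.

## 1. Introduction and motivation

### 1.1. A Brown–Resnick random field

Fix $d\ge2$, $c>0$ and $H\in(0,1)$. Let $W$ be a continuous centered Gaussian field on $\mathbb R^d$ with $\operatorname{var}(W_s-W_t)=c|s-t|^{2H}$ which vanishes at $o=(-1,\dots,-1)$. Put $\delta(s)=\operatorname{var}(W_s)/2$. Given iid copies $W^j$ of $W$ and the points $\Gamma_1<\Gamma_2<\cdots$ of an independent unit rate Poisson process, the *Brown–Resnick field* is

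$$X_s=\sup_{j\ge1}\Gamma_j^{-1}e^{W^j_s-\delta(s)}.\tag{1.1}$$

It is stationary and max-stable with unit Fréchet marginals, and its law does not depend on the choice of $o$; see Kabluchko et al. [13]. We observe

$$Z_t=\log X_{t/n},\qquad t\in\Lambda_n=\{1,\dots,n\}^d,\qquad N=n^d .$$

The density of these data is a sum over all partitions of the $N$ sites. For this reason one usually resorts to composite likelihoods, as in Padoan et al. [16] and Davis et al. [6]. The resulting loss of efficiency was studied numerically by Castruccio et al. [3] and Huser et al. [10]. Dombry et al. [7] developed full likelihood theory for iid replicates at a fixed set of sites.

Damek, Mikosch, Zhao and Zienkiewicz [5] introduced a Whittle estimator of $H$ based on the periodogram of exceedance indicators, for a fixed mesh and a growing domain. In their simulations it competes with pairwise likelihood at a fraction of the cost. This raises two questions. How much information does one realization contain, and can a Fourier method extract all of it? We answer both for a fixed domain and a shrinking mesh.

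### 1.2. The cells of the field

Only finitely many terms of (1.1) contribute on $[0,1]^d$. The sets on which the individual terms attain the supremum are the *cells* studied by Dombry and Kabluchko [8]. We write $\mathcal T$ for the set of points where the supremum is attained at least twice.

Inside a cell, $\log X$ is a fractional Brownian path plus a smooth function. However, $\mathcal T$ is not observed, and it is a fractal. One expects about $Nn^{-H}$ grid points next to it, which is far more than $\sqrt N$.

The effect of $\mathcal T$ on statistics was discovered by Robert [17] for power variations on the line. The closest earlier work is that of Chenavier and Robert [4]. They treat $d=2$, $H<1/2$ and Poisson sampling sites. Their pairwise and triplewise likelihood estimators converge only at the rate $N^{H/2}$, up to a logarithmic factor, and the limits are given by local times on $\mathcal T$. To our knowledge, neither the optimal rate nor the information bound has been determined for any fixed-domain design.

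### 1.3. The spectral density

Write $\langle g\rangle$ for the average of a function $g$ over $\Pi^d=[-\pi,\pi]^d$. The field $(W_{t/n})_{t\in\mathbb Z^d}$ has the generalized spectral density $e^\tau f_H$, where

$$\tau=\log(cn^{-2H}),\qquad f_H(\omega)=C_H\sum_{k\in\mathbb Z^d}|\omega+2\pi k|^{-d-2H},$$

and $C_H$ is determined by $\langle|e^{it^\top\omega}-1|^2f_H\rangle=|t|^{2H}$. We work with the parameter $\vartheta=(\tau,H)^\top$, whose first component depends on $n$. With $U$ uniform on $\Pi^d$, put

$$\ell_H=(1,\partial_H\log f_H)^\top,\qquad \mathcal I=\tfrac12\langle\ell_H\ell_H^\top\rangle,\qquad v_H=(\mathcal I^{-1})_{22}=\frac{2}{\operatorname{var}(\partial_H\log f_H(U))}.$$

The matrix $\mathcal I$ is finite and positive definite, because $\partial_H\log f_H(\omega)\sim-2\log|\omega|$ as $\omega\to0$. It is the information per site of the Gaussian model. For local asymptotic normality in Gaussian models of this type, see Brouste and Fukasawa [2] and Simas and Wallin [18].

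Our goal is to show that $\mathcal I$ is also the information per site of the max-stable field, and that a Whittle estimator attains it. Thus the supremum in (1.1) causes no asymptotic loss of information.

In Section 2 we construct a test which locates $\mathcal T$, and we give the central limit theorem for the local periodograms. Section 3 contains the estimator and the main result, Theorem 3.1. Section 4 collects some comments, and the remaining sections give the proofs.

## 2. Preliminaries

### 2.1. Boxes and windows

Let $M=\lceil\log n\rceil$. We cut $[0,1]^d$ into $M^d$ closed cubes of side $1/M$, called *boxes*. For a box $B$, let $B^\circ$ be the set of $t\in\Lambda_n$ whose max-norm distance from the complement of $nB$ exceeds $2d$.

**Condition (R).** The integers $r=r_n$ satisfy $\log r/\log\log n\to\infty$ and $\log r/\log n\to0$.

A *window* is a lattice translate $w$ of $\{1,\dots,r\}^2\times\{0\}^{d-2}$. Let $e_1,\dots,e_d$ be the unit vectors, and put

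$$\nabla^2Z_t=Z_{t+e_1}+Z_{t-e_1}-2Z_t,\qquad T_m(w)=r^{-2}\sum_{t\in w}(\nabla^2Z_t)^m.\tag{2.1}$$

We *accept* the box $B$ if

$$\max_{w\subset B^\circ}T_m(w)\le\Big(1+\frac{(\log n)^3}{r}\Big)\min_{w\subset B^\circ}T_m(w)\qquad\text{for } m=2\text{ and }m=4 .$$

The set of accepted boxes is denoted by $\mathcal A$. It does not involve the unknown parameters.

**Theorem 2.1.** *Assume (R). With probability tending to one, $\mathcal A$ consists exactly of the boxes which do not meet $\mathcal T$. Moreover, $\#\mathcal A/M^d\to1$ in probability.*

**Remark 2.2.** Inside a cell, the relative fluctuations of $T_m(w)$ are of order $r^{-1}$. A boundary can change $T_m(w)$ by a relative amount of order $r^{-H}$. For $m=2$ the coefficient of this change vanishes exactly at $H=2/3$, which is why we also use $m=4$.

### 2.2. Asymptotic theory for the local periodograms

Let $\Delta Z_t=\sum_i(Z_{t+e_i}+Z_{t-e_i}-2Z_t)$ and $Y=\Delta^dZ$. Applied to $(W_{t/n})$, this filter yields a stationary field with spectral density $e^\tau\phi_H$ and covariance function $e^\tau\rho_H$, where

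$$\phi_H=\lambda^{2d}f_H,\qquad\lambda(\omega)=4\sum_i\sin^2(\omega_i/2).$$

We have $\phi_H(\omega)\asymp|\omega|^{3d-2H}$ and $\rho_H(t)=-\frac12\Delta^{2d}|t|^{2H}=O(|t|^{2H-4d})$.

Fix a smooth even function $\chi:\mathbb R^d\to[0,1]$ which is $0$ for $|x|\le1/2$ and $1$ for $|x|\ge1$. Define

$$g_H(\omega)=\chi(M\omega)\frac{\ell_H(\omega)}{\phi_H(\omega)},\qquad a_t(H)=\langle g_He^{it^\top\omega}\rangle,\qquad\mathcal I_M(H)=\tfrac12\langle\chi(M\omega)\ell_H\ell_H^\top\rangle .$$

The *Whittle score* of a box is

$$S_B(\vartheta)=\frac12\sum_{s,t\in B^\circ}a_{s-t}(H)\big(e^{-\tau}Y_sY_t-\rho_H(s-t)\big).\tag{2.2}$$

This is the periodogram of $Y$ on $B^\circ$, integrated against $g_H$ and centered at its exact Gaussian mean. Such centering removes edge effects, as in Guillaumin et al. [9].

**Theorem 2.3.** *Assume (R). At the true parameter,*

$$\Xi_n:=N^{-1/2}\sum_{B\in\mathcal A}S_B(\vartheta)\xrightarrow{d}N(0,\mathcal I).$$

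## 3. The Whittle estimator

We start from a quadratic variation estimator in the spirit of Istas and Lang [11]. Let $Y'$ be defined like $Y$, with $2e_i$ in place of $e_i$. Let $\sigma_1^2$ and $\sigma_2^2$ be the averages of $Y_t^2$ and $Y_t'^2$ over the $N_{\mathcal A}$ sites of $\bigcup_{B\in\mathcal A}B^\circ$. Put

$$\tilde H=\frac{\log(\sigma_2^2/\sigma_1^2)}{\log4},\qquad\tilde\tau=\log\frac{\sigma_1^2}{\rho_{\tilde H}(0)},\qquad\tilde\vartheta=(\tilde\tau,\tilde H)^\top.$$

The *Whittle estimator* is obtained by one scoring step:

$$\hat\vartheta=(\hat\tau,\hat H)^\top=\tilde\vartheta+\big(N_{\mathcal A}\,\mathcal I_M(\tilde H)\big)^{-1}\sum_{B\in\mathcal A}S_B(\tilde\vartheta),\qquad\hat c=e^{\hat\tau}n^{2\hat H}.\tag{3.1}$$

If these expressions are undefined, for example if $\mathcal A$ is empty or $\tilde H\notin(0,1)$, we give the estimator an arbitrary value.

For $h\in\mathbb R^2$, let $\mathbb P_{n,h}$ be the law of $(Z_t)_{t\in\Lambda_n}$ under the parameter $\vartheta+h/\sqrt N$. We can now state the main result.

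**Theorem 3.1.** *Let $d\ge2$, $c>0$, $H\in(0,1)$, and assume (R). The following statements hold under $\mathbb P_{n,0}$.*

1. *The full likelihood is locally asymptotically normal: for every $h\in\mathbb R^2$,*
$$\log\frac{d\mathbb P_{n,h}}{d\mathbb P_{n,0}}=h^\top\Xi_n-\frac12h^\top\mathcal Ih+o_{\mathbb P}(1).$$
2. *We have $\sqrt N(\hat\vartheta-\vartheta)=\mathcal I^{-1}\Xi_n+o_{\mathbb P}(1)$. In particular,*
$$\Big(\sqrt N(\hat H-H),\ \frac{\sqrt N}{2\log n}\log\frac{\hat c}{c}\Big)\xrightarrow{d}(\zeta,\zeta),\qquad\zeta\sim N(0,v_H).$$

**Corollary 3.2.** *The estimator (3.1) is asymptotically efficient in the following sense.*

1. *Under every $\mathbb P_{n,h}$ we have $\sqrt N(\hat\vartheta-\vartheta)-h\xrightarrow{d}N(0,\mathcal I^{-1})$. If the same expression for another estimator has a limit law not depending on $h$, then this law is a convolution of $N(0,\mathcal I^{-1})$ with a probability measure.*
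2. *For all estimators $H_n^*$ and every bounded continuous non-decreasing loss $\Psi\ge0$,*
$$\sup_{I\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in I}\ \mathbb E_{n,h}\Psi\big(|\sqrt N(H_n^*-H)-h_2|\big)\ge\mathbb E\Psi(|\zeta|),$$
*with equality for $\hat H$. The analogous statement holds for $\log\hat c$, at the rate $\sqrt N/(2\log n)$.*

*Proof.* The limit under $\mathbb P_{n,h}$ follows from Theorems 2.3 and 3.1 and Le Cam's third lemma. The lower bounds are the convolution theorem and the local asymptotic minimax theorem for locally asymptotically normal experiments [20, Theorems 3.11.2 and 3.11.5]. ∎

## 4. Comments

The data enter (3.1) through moving sums and sample autocovariances, which can be computed in $O(N\log N)$ operations. By Theorem 3.1, these statistics capture the local behavior of the full likelihood. Since $v_H$ is explicit and continuous in $H$, the interval $\hat H\pm z\sqrt{v_{\hat H}/N}$, with $z$ a normal quantile, is an asymptotic confidence interval.

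The marginal laws need not be known for estimating $H$. Suppose we observe $b(s)X_s^{1/\alpha}$, with an unknown index $\alpha>0$ and an unknown smooth function $b>0$. Then $\hat H$ has the same limit law. Indeed, $\mathcal A$ and $\hat H$ do not change when $Z$ is multiplied by a constant, and the proofs use no property of $\delta$ at the true parameter other than smoothness.

Part 1 of Theorem 3.1 remains true, with the same proof, if one also observes the partition of the sites into cells, as in Stephenson and Tawn [19]. This partition therefore adds no information asymptotically.

We do not treat $d=1$ or irregular sites, and we make no claim about the global maximizer of the full likelihood. The tuning sequences are chosen to keep the proofs short. They would need calibration in finite samples.

## 5. Proof of Theorem 2.1

In what follows, "whp" means with probability tending to one, and $C$ denotes constants which do not depend on $n$. We use the following consequences of hypercontractivity [12, Theorems 5.10 and 6.7]. A polynomial $Q$ of degree at most four in Gaussian variables satisfies

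$$\|Q\|_4\le C\|Q\|_2,\qquad\mathbb P(|Q|>x\|Q\|_2)\le Ce^{-\sqrt x/C}.\tag{5.1}$$

### 5.1. Reduction to finitely many terms

Let $\Omega_J$ be the event that no term of (1.1) with $j>J$ attains the supremum anywhere on $[0,1]^d$. By the inequalities of Dudley and Borell, $\mathbb E\exp(2\sup_{[0,1]^d}|W|)$ is bounded, locally uniformly in $(c,H)$. Since $\Gamma_j/j\to1$, Chebyshev's inequality and a union bound show that the supremum of all terms with $j>J$ tends to zero in probability as $J\to\infty$. The infimum of the first term is bounded away from zero in probability. Hence

$$\mathbb P(\Omega_J)\to1\quad\text{as }J\to\infty,\text{ locally uniformly in }(c,H).\tag{5.2}$$

It therefore suffices to prove Theorems 2.1 and 2.3 and part 2 of Theorem 3.1 in the *truncated model*, in which only a fixed number $J\ge2$ of terms is kept. We work in this model from now on.

Given $\Gamma_{J+1}$, the first $J$ points are ordered iid uniform variables. After a random relabelling, the logarithms of the $J$ terms are thus

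$$Z^j(s)=-\log\Gamma_{J+1}+E_j+W^j_s-\delta(s),\qquad j\le J.$$

Here the $E_j$ are standard exponential, and all the random ingredients are independent.

We pass to *grid units* by putting $\bar Z^j(t)=c^{-1/2}n^HZ^j(t/n)$ for $t\in[0,n]^d$. The Gaussian part of $\bar Z^j$ is a *standard* fractional Brownian field, with variogram $|t|^{2H}$. The derivatives of order $k\ge1$ of its drift are $O(n^{H-k})$.

### 5.2. Separation of scales

We use a finite range decomposition, a standard device; see for instance Bauerschmidt [1]. Take a non-zero smooth radial function supported in the ball of radius $1/2$, and let $\psi$ be its convolution with itself. By scaling, we can normalize $\psi$ so that

$$2\int_0^\infty\big(\psi(0)-\psi(t/x)\big)x^{2H-1}\,dx=|t|^{2H}.$$

Let $W^{[a,b]}$ be a centered Gaussian field whose variogram is the part of this integral over $(a,b)$. It has the following properties.

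- For $b<\infty$ we take it stationary, with covariance $\int_a^b\psi(t/x)x^{2H-1}dx$. Its restrictions to sets at distance at least $b$ are independent.
- For $a>0$ it is smooth, and its derivatives of order $k\ge1$ have variance at most $Ca^{2H-2k}$.

Adding independent fields of this kind over a partition of $(0,\infty)$ gives the increments of a standard fractional Brownian field. For $1\le L\le n$ we may therefore write

$$\bar Z^j=F^j_L+G^j_L\quad\text{on }[0,n]^d,$$

where the $F_L^j$ are iid copies of $W^{[0,L]}$ and $G_L^j$ collects everything else. The field $G_L^j$ contains the constant $-F_L^j(no)$, but the point $no$ is at distance at least $L$ from $[0,n]^d$. Hence the families $(F_L^j)$ and $(G_L^j)$ are independent on $[0,n]^d$.

By self-similarity, Borell's inequality and a union bound, with probability $1-O(1/n)$,

$$|F_L^j|\le L^H\log n,\qquad|\operatorname{grad}G_L^j|\le L^{H-1}\log n\qquad\text{on }[0,n]^d.\tag{5.3}$$

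The same gradient bound holds for $W^{[L,2L]}$ and $W^{[L,\infty]}$.

### 5.3. Active terms

Put

$$\gamma_{j,B}=\max_{s\in B}\big(Z^j(s)-\max_{i\ne j}Z^i(s)\big).$$

We call $j$ *active* in $B$ if $\gamma_{j,B}\ge0$, and we call $B$ *pure* if only one index is active in it. Since $B$ is connected, it is pure if and only if it does not meet $\mathcal T$.

**Lemma 5.1.** *Let $1\le L\le\sqrt n$, $\varepsilon=M^{-d-1}$ and $\eta=\varepsilon^{3/H}$.*

1. *The proportion of pure boxes tends to one in probability.*
2. *Whp, the active indices of all boxes remain the same when the $\bar Z^j$ are replaced by the $G_L^j$.*
3. *Whp, whenever $j$ is active in $B$, the box contains a cube of side $\eta$ on which $Z^j>\max_{i\neq j}Z^i$ and, in grid units, $G_L^j>\max_{i\ne j}G_L^i$.*

*Proof.* A fixed point $s$ almost surely does not belong to $\mathcal T$. By continuity, the boxes containing $s$ are then eventually pure. Integration over $s$ gives part 1.

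The variable $\gamma_{j,B}$ is the sum of $E_j$ and a variable independent of $E_j$. Hence $\mathbb P(|\gamma_{j,B}|\le\varepsilon)\le2\varepsilon$, and whp $|\gamma_{j,B}|>\varepsilon$ for all $j$ and $B$. By (5.3), the fields $F_L^j$ are whp of size $O(n^{-H/2}\log n)=o(\varepsilon)$ in the original units. This gives part 2. Part 3 follows in the same way, because the $Z^j$ are Hölder continuous of order $H/2$ and $\eta^{H/2}=o(\varepsilon)$. ∎

### 5.4. The test

The test is scale invariant, so we compute $T_m$ in grid units. Let $\mu_m$ be the $m$th moment of $\nabla^2\beta_t$ for a standard fractional Brownian field $\beta$.

The covariances of $\nabla^2\beta$ are $O(|t|^{2H-4})$, hence summable over a plane. Thus the statistic (2.1) of $\beta$ has variance $O(r^{-2})$. The drift changes second differences by $O(n^{H-2})$ only. Writing $T_m^j(w)$ for the statistic of $\bar Z^j$, we conclude from (5.1) and a union bound that whp

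$$|T_m^j(w)-\mu_m|\le(\log n)^{5/2}/r\qquad\text{for all }j,\ w\text{ and }m=2,4.\tag{5.4}$$

Hence whp all pure boxes are accepted.

For the converse, we choose $m=2$ if $H\ne2/3$ and $m=4$ if $H=2/3$. The next lemma is proved in Appendix A.

**Lemma 5.2.** *Let $\beta^1,\beta^2$ be independent standard fractional Brownian fields which vanish at a corner of the window $w$. Let $T(x)$ be the statistic $T_m(w)$ of the field $\max(\beta^1+x,\beta^2-x)$, and put $R=r^H\log r$. There is a constant $\kappa\ne0$ such that*

$$\int_{-R}^R(T(x)-\mu_m)\,dx\xrightarrow{\mathbb P}\kappa,\qquad r\to\infty.$$

For the rest of this section, $L=r^{4/(1-H)}=n^{o(1)}$ and $G^j=G^j_{2L}$.

**Lemma 5.3.** *Condition on fields $(G^j)$ which satisfy the gradient bound in (5.3). Let $t_0\in nB$ be a point where $\max_jG^j$ is attained at least twice, and let $w\subset B^\circ$ be a window nearest to $t_0$. For large $n$, uniformly in these choices, the event*

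$$|T_m(w)-\mu_m|>r^{-H}(\log r)^{-2}\tag{5.5}$$

*has conditional probability at least $n^{-1/4}$.*

*Proof.* Suppose the maximum is attained by the indices 1 and 2. Write $\bar Z^j=F_L^j+V^j+G^j$, where the $V^j$ are independent copies of $W^{[L,2L]}$. Let $t_1$ be a corner of $w$, and let $w^+$ be $w$ together with its neighbors in the directions $\pm e_1$.

Add to each $F_L^j$ an auxiliary independent copy of $W^{[L,\infty]}$ and subtract the value at $t_1$. This gives independent standard fractional Brownian fields $\beta^j$, which are independent of $(V^j)$. We have $rL^{H-1}=r^{-3}$. By the gradient bounds, outside an event of probability $O(1/n)$,

$$|\bar Z^j-x_j-\beta^j|\le r^{-2}\ \text{ on }w^+,\qquad\text{where }x_j=F_L^j(t_1)+V^j(t_0)+G^j(t_0).\tag{5.6}$$

For a sufficiently large constant $C_0$, the following statements hold together with probability at least $1/2$:

- $|F_L^j(t_1)|\le C_0L^H$ for all $j$;
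- on $w^+$, all $\beta^j$ are bounded by $R$, and their nearest neighbor increments are bounded by $\log r$;
- the integral in Lemma 5.2 is at least $|\kappa|/2$ in absolute value.

Condition also on $(F^j_L,\beta^j)$ with these properties. Then $T(x)\le16(\log r)^4$ for all $x$. Hence the set

$$\mathcal X=\{x\in[-R,R]:|T(x)-\mu_m|>|\kappa|/(8R)\}$$

has Lebesgue measure at least $C^{-1}(\log r)^{-4}$.

The variables $V^j(t_0)$ are iid centered normal, with standard deviation a constant multiple of $L^H$. Put $x=(x_1-x_2)/2$. This variable has a density of at least $C^{-1}L^{-H}$ on $[-R,R]$. It is independent of $V^1(t_0)+V^2(t_0)$ and of the other $V^j(t_0)$. Therefore the event

$$x\in\mathcal X,\qquad V^1(t_0)+V^2(t_0)\ge0,\qquad V^j(t_0)\le-3C_0L^H\ \text{ for }j\ge3$$

has probability at least $C^{-1}L^{-H}(\log r)^{-4}=n^{-o(1)}$.

On this event, $\min(x_1,x_2)-x_j\ge C_0L^H-R>2R+1$ for $j\ge3$. If (5.6) also holds, then on $w^+$

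$$\max_j\bar Z^j=\tfrac12(x_1+x_2)+\max(\beta^1+x,\beta^2-x)+O(r^{-2}).$$

Thus $T_m(w)=T(x)+O(r^{-2}(\log r)^3)$, and (5.5) follows. ∎

We now finish the proof of Theorem 2.1. By Lemma 5.1, whp every box which is not pure contains two cubes of side $\eta$ on which different $G^j$ are strictly maximal. Condition on $(G^j)$ and consider a box containing two such cubes.

One cube is the translate of the other by some vector. Since $d\ge2$, the first cube contains a segment of length $\eta$ orthogonal to this vector. We have $\eta n/L=n^{1-o(1)}$. So we can join the cubes, in grid units, by at least $\sqrt n$ parallel segments in $nB$ at mutual distance at least $5L$.

By continuity, each segment contains a point $t_0$ as in Lemma 5.3. The corresponding sets $w^+$ are at mutual distance at least $2L$, so the events (5.5) are conditionally independent. The probability that none of them occurs is at most $\exp(-n^{1/4})$. A union bound shows that whp every box which is not pure contains a window satisfying (5.5).

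By part 3 of Lemma 5.1, such a box also contains a window for which $T_m(w)=T_m^j(w)$, and this window satisfies (5.4). Condition (R) gives $(\log n)^3/r=o(r^{-H}(\log r)^{-2})$, so the box is rejected. The last assertion of the theorem now follows from part 1 of Lemma 5.1. ∎

## 6. Proof of Theorem 2.3

The function $g_H$ is smooth and periodic, and its derivatives of any fixed order are bounded by a power of $M$. Hence, locally uniformly in $H$,

$$\sum_t(1+|t|)\,|\partial_H^ka_t(H)|\le M^C\quad(k\le2),\qquad\sum_t(1+|t|)\,|\rho_H(t)|\le C.\tag{6.1}$$

From now on $L=\sqrt n$. Let $S_B^j$ be the score (2.2) computed from $Z^j$ at the true parameter. Let $B^-$ consist of the sites of $B^\circ$ at max-norm distance more than $L+d$ from the complement of $nB$. With $y^j=\Delta^dF_L^j$, put

$$\xi_B^j=\frac1{2\sqrt N}\sum_{s,t\in B^-}a_{s-t}\big(y_s^jy_t^j-\mathbb E[y_s^jy_t^j]\big).$$

**Lemma 6.1.** *The following statements hold uniformly in $j$ and $B$.*

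1. *$\|N^{-1/2}S_B^j-\xi_B^j\|_2\le M^Cn^{-1/4}$. This also holds if the drift is omitted from $Z^j$.*
2. *The $\xi^j_B$ are independent and centered, with covariance matrices $M^{-d}(\mathcal I+o(1))$ and fourth moments $O(M^{-2d})$.*

*Proof.* We have $\|\Delta^dG_L^j(t)\|_4\le CL^{H-2d}$. By (6.1), dropping $G_L^j$ from both the quadratic form and its centering changes $N^{-1/2}S_B^j$ by at most $M^C\sqrt NL^{H-2d}\le M^Cn^{-1/2}$ in $L^2$.

Replacing $B^\circ$ by $B^-$ changes the matrix $(a_{s-t})$ by at most $M^C(NL/n)^{1/2}$ in Hilbert–Schmidt norm. The covariance operator of $y^j$ is bounded by $\sup\phi_H$. This proves part 1.

Independence follows from the finite range of $F_L^j$. Without drift,

$$\operatorname{cov}(S_B^j)=\frac12\sum_{s,t,u,v\in B^\circ}a_{s-t}\,\rho_H(t-u)\,a_{u-v}^\top\,\rho_H(v-s).$$

By (6.1), extending the sums over $t,u,v$ to $\mathbb Z^d$ changes this by $O(M^Cn^{d-1})$. The result is

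$$\tfrac12\#B^\circ\,\langle g_Hg_H^\top\phi_H^2\rangle=NM^{-d}(\mathcal I+o(1)).$$

Together with part 1 and (5.1), this proves part 2. ∎

Let $\mathcal G$ be the $\sigma$-field generated by $(G_L^j)$. Let $\mathcal V$ be the set of pairs $(j,B)$ such that $j$ is active in $B$ for the fields $G_L^j$. Let $\mathcal V_1\subset\mathcal V$ consist of the pairs for which $j$ is the only such index. Put

$$\Xi_n'=\sum_{(j,B)\in\mathcal V_1}\xi_B^j,\qquad\Xi_n''=\sum_{(j,B)\notin\mathcal V}\xi_B^j .$$

These index sets are $\mathcal G$-measurable, while the $\xi_B^j$ are independent of $\mathcal G$. By Lemma 5.1, both $\#\mathcal V_1/M^d$ and $\#\mathcal V/M^d$ tend to one in probability. Lyapunov's theorem shows that the conditional law of $(\Xi_n',\Xi_n'')$ given $\mathcal G$ converges in probability to

$$N(0,\mathcal I)\otimes N(0,(J-1)\mathcal I).\tag{6.2}$$

The sum over $\mathcal V\setminus\mathcal V_1$ has a conditional variance tending to zero. Combining this with Theorem 2.1 and Lemmas 5.1 and 6.1, we obtain

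$$\sum_{j,B}\xi_B^j=\Xi_n'+\Xi_n''+o_{\mathbb P}(1),\qquad\Xi_n=\Xi_n'+o_{\mathbb P}(1).\tag{6.3}$$

This proves Theorem 2.3. ∎

## 7. Proof of Theorem 3.1

We first treat a single Gaussian term.

**Lemma 7.1.** *Let $\mathcal L_n^j$ be the likelihood ratio of $\vartheta+h/\sqrt N$ against $\vartheta$ for the vector $(W^j_{t/n})_{t\in\Lambda_n}$. Under $\vartheta$,*

$$\log\mathcal L_n^j=h^\top\sum_B\xi_B^j-\frac12h^\top\mathcal Ih+o_{\mathbb P}(1).$$

*Proof.* We use grid units and drop the index $j$. The linear functions of the data correspond to coefficient vectors $p$ on $\Lambda_n\cup\{no\}$ with sum zero. Their variances under $\vartheta$ are $\langle|\hat p|^2f_H\rangle$, where $\hat p(\omega)=\sum_tp_te^{it^\top\omega}$.

Choose a real orthonormal basis $p_1,\dots,p_N$ for this norm. The corresponding vector $z$ of linear functions is standard normal under $\vartheta$. Under the alternative it has covariance matrix $I+\mathbf A$, where

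$$\mathbf A_{ik}=\langle q_n\hat p_i\overline{\hat p_k}f_H\rangle,\qquad q_n=e^{h_1/\sqrt N}\,\frac{f_{H+h_2/\sqrt N}}{f_H}-1 .$$

By Bessel's inequality, $\|\mathbf A\|_{HS}^2\le\langle q_n^2\mathcal K_n\rangle$, where

$$\mathcal K_n(\omega)=f_H(\omega)\sum_i|\hat p_i(\omega)|^2=\sup_{p\text{ complex}}\frac{|\hat p(\omega)|^2f_H(\omega)}{\langle|\hat p|^2f_H\rangle},\qquad\langle\mathcal K_n\rangle=N .$$

We estimate $\mathcal K_n$ by the test polynomial method for Christoffel functions; compare Máté et al. [15]. For fixed $\omega$ take

$$\hat p(\omega')=\lambda(\omega')^d\sum_{t\in\{d+1,\dots,n-d\}^d}e^{it^\top(\omega'-\omega)}.$$

By (6.1), $\langle|\hat p|^2f_H\rangle=(n-2d)^d(\phi_H(\omega)+O(1/n))$. Hence

$$\mathcal K_n(\omega)/N\ge1-C/(n\phi_H(\omega)).$$

Since $\phi_H\ge|\omega|^{3d}/C$ and $\mathcal K_n/N$ has average one, it follows that

$$\langle|\mathcal K_n/N-1|\rangle=O(n^{-1/6}).\tag{7.1}$$

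For the lowest frequencies we use $|\hat p(\omega)|\le Cn|\omega|\sqrt N\|p\|_{\ell^2}$ and $\inf f_H>0$. These give $\mathcal K_n(\omega)\le Cn^{d+2}|\omega|^{2-d-2H}$. Also $|q_n(\omega)|\le C|\omega|^{-(1-H)/2}$ for large $n$. With $b=(d+3)/(1-H)$ we obtain

$$\big\langle(|q_n|+q_n^2)\,\mathcal K_n\,\mathbf 1(|\omega|\le n^{-b})\big\rangle=O(1/n).$$

For $|\omega|>n^{-b}$ we have $\sqrt Nq_n=h^\top\ell_H+O((\log n)^2/\sqrt N)$ and $|\ell_H|\le C\log n$. Together with (7.1), these bounds give

$$\|\mathbf A\|_{op}\to0,\qquad\limsup_n\|\mathbf A\|_{HS}^2\le2h^\top\mathcal Ih.$$

Put $Q=\frac12(z^\top\mathbf Az-\operatorname{tr}\mathbf A)$, so that $\operatorname{var}(Q)=\frac12\|\mathbf A\|^2_{HS}$. Expanding $(I+\mathbf A)^{-1}$ and $\log\det(I+\mathbf A)$ now yields

$$\log\mathcal L_n=Q-\tfrac12\operatorname{var}(Q)+o_{\mathbb P}(1),\qquad\limsup_n\operatorname{var}(Q)\le h^\top\mathcal Ih .$$

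It remains to identify $Q$. Let $\tilde Q=N^{-1/2}h^\top\sum_BS_B(\vartheta)$, computed from the Gaussian data. This is a centered quadratic form $z^\top\tilde{\mathbf A}z-\operatorname{tr}\tilde{\mathbf A}$. By Lemma 6.1, $\operatorname{var}(\tilde Q)\to h^\top\mathcal Ih$.

Moreover, $\operatorname{cov}(Q,\tilde Q)=\operatorname{tr}(\mathbf A\tilde{\mathbf A})$, which is the mean of $\tilde Q$ under the alternative. By (6.1), this mean is

$$\frac1{2\sqrt N}\sum_B\sum_{s,t\in B^\circ}h^\top a_{s-t}\,\langle q_n\phi_He^{i(s-t)^\top\omega}\rangle=h^\top\mathcal I_M(H)h+o(1)\longrightarrow h^\top\mathcal Ih .$$

Hence $\mathbb E(Q-\tilde Q)^2\to0$ and $\operatorname{var}(Q)\to h^\top\mathcal Ih$. Part 1 of Lemma 6.1 completes the proof. ∎

**Proof of part 1.** We pass from the complete data to the observed data by taking conditional expectations, an idea due to Le Cam and Yang [14].

First we show that the change in the drift is negligible. Multiply the difference of the two drifts by a fixed smooth, compactly supported function which is one on $[0,1]^d$ and zero near $o$. Call the product $k_n$. Its derivatives of each order are $O(\log n/\sqrt N)$. By the Cauchy–Schwarz inequality in the spectral representation of $W$, its squared Cameron–Martin norm under the alternative is at most

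$$C\int_{\mathbb R^d}|\hat k_n(\omega)|^2|\omega|^{d+2H+2h_2/\sqrt N}d\omega\to0.$$

Thus keeping the drift at its value under $\vartheta$ changes the law of the grid values of $(Z^j)_{j\le J}$ by $o(1)$ in total variation.

Let $\varphi_n$ be any measurable functions of the data with $|\varphi_n|\le1$, and put $\mathcal L_n=\prod_j\mathcal L_n^j$. In the truncated model we then have

$$\mathbb E_{n,h}\varphi_n=\mathbb E[\mathcal L_n\varphi_n]+o(1).$$

By Lemma 7.1 and (6.3), $\mathcal L_n=\mathcal L_n'\mathcal L_n''+o_{\mathbb P}(1)$, where

$$\mathcal L_n'=\exp\big(h^\top\Xi_n'-\tfrac12h^\top\mathcal Ih\big),\qquad\mathcal L_n''=\exp\big(h^\top\Xi_n''-\tfrac{J-1}2h^\top\mathcal Ih\big).$$

By (6.2), these converge jointly in distribution to independent lognormal variables $\mathcal L'$ and $\mathcal L''$ with mean one. Since $\mathbb E\mathcal L_n=1$, the sequence $(\mathcal L_n)$ is uniformly integrable.

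Let $\mathcal H$ be generated by $\mathcal G$ and the restrictions of $F_L^j$ to $nB$ for $(j,B)\in\mathcal V$. On each box, the data are the maximum of the active terms. By Lemma 5.1 they therefore coincide whp with an $\mathcal H$-measurable vector. The variable $\mathcal L_n'$ is $\mathcal H$-measurable as well.

In contrast, $\xi_B^j$ uses $F_L^j$ only at distance more than $L$ from the other boxes. So, given $\mathcal G$, the variable $\mathcal L_n''$ is independent of $\mathcal H$. For constants $K,K'>0$, (6.2) then gives

$$\mathbb E\big[(\mathcal L_n'\wedge K)(\mathcal L_n''\wedge K')\varphi_n\big]=\mathbb E[\mathcal L''\wedge K']\ \mathbb E\big[(\mathcal L_n'\wedge K)\varphi_n\big]+o(1).$$

By uniform integrability,

$$\mathbb E\big|\mathcal L_n-(\mathcal L_n'\wedge K)(\mathcal L_n''\wedge K')\big|\to1-\mathbb E[\mathcal L'\wedge K]\,\mathbb E[\mathcal L''\wedge K'] .$$

Put $\mathcal L_n^*=\exp(h^\top\Xi_n-\frac12h^\top\mathcal Ih)$, which is a function of the data. Letting $K'\to\infty$ and using (6.3), we obtain

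$$\limsup_n\big|\mathbb E_{n,h}\varphi_n-\mathbb E_{n,0}[(\mathcal L_n^*\wedge K)\varphi_n]\big|\le\mathbb E(\mathcal L'-K)_+ .\tag{7.2}$$

Neither the function $\mathcal L_n^*$ nor the right-hand side depends on $J$. By (5.2), the inequality (7.2) therefore also holds in the original model.

Since the $\varphi_n$ are arbitrary, the upper limit of $\mathbb E_{n,0}|d\mathbb P_{n,h}/d\mathbb P_{n,0}-\mathcal L_n^*\wedge K|$ is at most $\mathbb E(\mathcal L'-K)_+$. This bound tends to zero as $K\to\infty$. By Theorem 2.3, the sequence $(\log\mathcal L_n^*)$ is tight, and part 1 follows.

**Proof of part 2.** We return to the truncated model. By Theorem 2.1, whp the data on each accepted box coincide with one of the $Z^j$. An error term summed over the accepted boxes is then bounded by the sum of its absolute values over all $JM^d$ pairs $(j,B)$. We use this repeatedly, together with $N_{\mathcal A}/N\to1$ in probability.

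For a Gaussian term, both filtered fields have summable covariances. Their variances are $e^\tau\rho_H(0)$ and $4^He^\tau\rho_H(0)$. Hence

$$\tilde\vartheta-\vartheta=O_{\mathbb P}(M^C/\sqrt N).$$

By (6.1), the derivative of the score of each $Z^j$ satisfies

$$\big\|\partial_\vartheta S_B(\vartheta)+\#B^\circ\,\mathcal I_M(H)\big\|_2\le M^C(\sqrt N+n^{d-1}).$$

The two terms on the right bound the random fluctuation and the edge effect, respectively. In a fixed small neighborhood of $\vartheta$, the second derivatives are bounded by $M^C\sum_{t\in B^\circ}(1+e^{-\tau}Y_t^2)$. Taylor's formula gives

$$\sum_{B\in\mathcal A}S_B(\tilde\vartheta)=\sqrt N\,\Xi_n-N_{\mathcal A}\,\mathcal I_M(H)(\tilde\vartheta-\vartheta)+o_{\mathbb P}(\sqrt N).$$

We also have $\mathcal I_M(\tilde H)=\mathcal I_M(H)+O_{\mathbb P}(|\tilde H-H|)$ and $\mathcal I_M(H)\to\mathcal I$. Substituting in (3.1) proves the expansion of $\hat\vartheta$. The joint limit follows from Theorem 2.3 and the identity $\log(\hat c/c)=\hat\tau-\tau+2(\hat H-H)\log n$. ∎

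## Appendix A. Proof of Lemma 5.2

Put $A=(\beta^1+\beta^2)/2$ and $D=(\beta^1-\beta^2)/2$. These fields are independent, and

$$\max(\beta^1+x,\beta^2-x)=A+|x+D|.$$

For $t\in w$ write $u=D_{t+e_1}-D_t$, $v=D_{t-e_1}-D_t$ and $\Phi(y)=|y+u|+|y+v|-2|y|$. The second difference of the maximum at $t$ is $\nabla^2A_t+\Phi(x+D_t)$. Define

$$\kappa_t=\int_{\mathbb R}\Big[\big(\nabla^2A_t+\Phi(y)\big)^m-\big(\nabla^2A_t+\operatorname{sign}(y)(u+v)\big)^m\Big]dy .$$

The integrand vanishes for $|y|>\max(|u|,|v|)$. Thus $(\kappa_t)$ is a stationary integrable field, and it is a local function of the increments of $A$ and $D$. These increments form a mixing Gaussian field. By the ergodic theorem, $r^{-2}\sum_{t\in w}\kappa_t\to\kappa:=\mathbb E\kappa_t$ in probability.

Put $b_t^j=\nabla^2\beta_t^j$. By self-similarity, whp $|D|<R$ on $w$ and its neighbors. On this event,

$$\int_{-R}^R(T(x)-\mu_m)\,dx=\frac1{r^2}\sum_{t\in w}\Big[\kappa_t+(R+D_t)\big((b_t^1)^m-\mu_m\big)+(R-D_t)\big((b_t^2)^m-\mu_m\big)\Big].$$

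We show that the last two terms are negligible. Let $b$ be $b^1$ or $b^2$, and put $P=(b_s^m-\mu_m)(b_t^m-\mu_m)$. Gaussian integration by parts gives

$$\mathbb E[D_sD_tP]=\mathbb E[D_sD_t]\,\mathbb EP+\sum_{i,k\in\{s,t\}}\mathbb E[D_sb_i]\,\mathbb E[D_tb_k]\,\mathbb E[\partial_i\partial_kP].$$

Here $\mathbb E[D_sD_t]=O(r^{2H})$ and $\mathbb E[D_sb_i]=O(1)$. The expectations of $P$ and $\partial_i\partial_kP$ are polynomials in $\operatorname{cov}(b_s,b_t)$. They vanish when this covariance is zero, because $m$ is even and $b_s^m-\mu_m$ is centered. Hence they are $O((1+|s-t|)^{2H-4})$, which is summable over the plane. The averages of the last two terms therefore have second moments $O(R^2/r^2)\to0$.

It remains to show that $\kappa\ne0$. Put

$$J_k=\int_{\mathbb R}\big(\Phi(y)^k-(u+v)^k\big)dy,\qquad k=2,4.$$

The variable $\nabla^2A_t$ is symmetric and independent of $(u,v)$. Thus $\kappa=\mathbb EJ_2$ for $m=2$, and $\kappa=\mathbb EJ_4+6\,\mathbb E(\nabla^2A_t)^2\,\mathbb EJ_2$ for $m=4$. By homogeneity we may rescale $u$ and $v$ to unit variance.

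From $\int(|y||y+a|-y(y+a))\,dy=|a|^3/3$ we obtain

$$J_2=\tfrac23\big(|u-v|^3-2|u|^3-2|v|^3\big),\qquad\mathbb EJ_2=\tfrac23(2^{3H}-4)\,\mathbb E|u|^3 .$$

This settles the case $H\ne2/3$.

Now let $H=2/3$, so that $\kappa=\mathbb EJ_4$. Put $p=|u+v|$ and $q=|u-v|$. Integrating the piecewise linear function $\Phi$ gives

$$J_4=\begin{cases}\frac15q^5-qp^4,&q\ge p,\\[2pt] \frac1{20}\big(3p^5+(2q-p)^5\big)-\frac12(p+q)p^4,&q<p.\end{cases}$$

Equivalently,

$$J_4=\tfrac15q^5-qp^4-\tfrac15(p-q)_+^3\,(7q^2+pq+2p^2).$$

The variables $u-v$ and $u+v$ are independent, with variances $\nu=2^{4/3}$ and $\nu'=4-\nu$. The density of $q$ is at most $\sqrt{2/(\pi\nu)}$. The integral over $q>0$ of the subtracted last term is $2p^6/15$. Therefore

$$\mathbb EJ_4\ge\sqrt{\frac2{\pi\nu}}\Big(\frac85\nu^3-3\nu\nu'^2-2\nu'^3\Big).$$

Since $\nu^3=16$, $\nu<2.52$ and $\nu'<1.5$, the bracket exceeds $25.6-17.01-6.75>0$. ∎
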